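\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Hankel Spectrahedra with Extreme Rays of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
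Blekherman, Sinn, and Velasco proved that regularity two characterizes the varieties whose Hankel spectrahedron has only extreme rays of rank one. For irreducible varieties we extend this characterization to every rank. Let $X$ be totally real, cut out by quadrics, and of codimension at least $\binom{r+2}{2}-1$. Then all extreme rays of $\Sigma_X^*$ have rank at most $r$ if and only if the quadrics through $X$ are spanned by those of a variety of regularity two and at most $r-1$ others. This can be read off from the Betti table, and the bound on the codimension is optimal for every $r\geq2$. In arbitrary codimension, we bound the largest rank of an extreme ray on both sides in terms of the linear strand of the minimal free resolution, determine it up to a factor of two, and compute it exactly under an interpolation hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

The cone $\Sigma_X$ of sums of squares of linear forms on a real projective variety $X$ is dual to a spectrahedron $\Sigma_X^*$, the Hankel spectrahedron of $X$. Its extreme rays of rank greater than one are the obstructions to writing nonnegative quadrics as sums of squares. Blekherman, Sinn, and Velasco \cite{BSV} tied their ranks to the minimal free resolution of $X$. For a totally real $X$ cut out by quadrics, they showed that all extreme rays have rank one exactly when $X$ has regularity two. The irreducible case, where this means minimal degree, goes back to \cite{BSmV}. They also showed that the Hankel index $\eta(X)$, the smallest rank greater than one of an extreme ray, exceeds $p$ whenever $X$ has property $N_{2,p}$. This bound can be far from an equality \cite{BCJ}.

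We study the \emph{largest} rank $\rho=\rho(X)$ of an extreme ray, so that the theorem on regularity two describes the case $\rho=1$. The question of which ranks occur is raised in \cite{BW}, and earlier answers concern particular families. These include arithmetically Cohen--Macaulay varieties of almost minimal degree \cite{BSV,BW}, Veronese surfaces \cite{BS}, and certain Segre varieties \cite[Section 5]{Biq}. For the coordinate subspace arrangements attached to graphs, Laurent \cite{Laurent} classified the case $\rho\leq2$. Our results apply to all irreducible totally real varieties.

Let $b$ be the number of independent quadrics through $X$, let $\lambda$ be the length of the linear strand of its resolution, and put $\delta=b-\binom{\lambda+1}{2}$. Our main result, Theorem~\ref{thm:main}, says that if the quadrics through $X$ cut out a set of codimension at least $\binom{r+2}{2}-1$, then
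\[
\rho\leq r\quad\Longleftrightarrow\quad \delta\leq r-1\quad\Longleftrightarrow\quad
\begin{array}{c}\dim I(X)_2/I(Y)_2\leq r-1\text{ for some}\\ \text{variety $Y\supseteq X$ of regularity two.}\end{array}
\]
For $r=1$ this is the irreducible case of the characterization in \cite{BSV}. For each $r\geq2$, complete intersections show that the hypothesis on the codimension cannot be weakened. Our second result, Theorem~\ref{thm:strand}, needs no such hypothesis:
\[
\min(\delta,\lambda)+1\ \leq\ \rho\ \leq\ \delta+1.
\]
In particular, the Betti table gives the exact value $\rho=\delta+1$ whenever $\delta\leq\lambda$.

\subsection{Applications}
In Section~\ref{sec:app} we classify, in every codimension, the irreducible varieties cut out by quadrics with $\rho\leq2$. This is the counterpart of Laurent's theorem. We then show that $\rho$ is the smaller of $\delta+1$ and Pataki's bound whenever general points of $X$ have a natural interpolation property. This determines $\rho$ for all smooth totally real curves of genus $g\geq 2$ embedded by a complete series of degree at least $2g+1$. We also bound the Hankel index from above by the quadratic persistence of \cite{BSSV} plus one.

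Two problems remain open. Without the interpolation property, and when $\rho<\delta+1$, we determine $\rho$ only up to a factor of two (Corollary~\ref{cor:two}). We also do not treat reducible schemes, for which the characterization above fails (Remark~\ref{rem:sharp}).

\subsection{Extreme rays from sums of point evaluations}
We start with a sum of $s$ general point evaluations and deform it inside $\Sigma_X^*$, keeping its rank fixed. For large $s$ the sum is nondegenerate in the sense of \cite{AHO}, so the deformations form a variety with a smooth real point. We can therefore test their extremality over $\CC$. A tangent space computation shows that the face containing a general deformation acts on a space of quadrics. Symmetry among the $s$ points, used as in uniform position arguments, leaves two alternatives. Either the deformation is extreme, or its range is a general subspace. In the second case we either find an extreme ray of rank one less, or diagonalize the faces simultaneously and recover a variety of minimal degree from the eigenvectors.

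\section{Ranks of extreme rays and the linear strand}

Throughout, $X\subset\PP^n$ is an irreducible, non-degenerate variety whose real points are Zariski dense. We write $I$ for its ideal, $R$ for its coordinate ring, and $\wh X\subset V=\CC^{n+1}$ for its affine cone. Vector spaces and varieties are complex unless they are called real.

We view quadrics $q$ and elements $N\in S^2V$ as symmetric matrices, paired by $\tr(qN)$. Then $v^2=vv^T$ is evaluation at $v$. Put $L=I_2^\perp\subset S^2V$. The Hankel spectrahedron $\Sigma_X^*$ consists of the real positive semidefinite matrices in $L$. If $I_2=0$, then $\rho=1$, so we assume $I_2\neq0$.

\begin{Def}
Let $b=\dim I_2$, and let $c$ be the codimension of the zero set of $I_2$. Let $\lambda$ be the largest $i$ for which the Betti number $\beta_{i,i+1}(R)$ is nonzero. Set
\[
\delta=b-\binom{\lambda+1}{2},\qquad \pi=\max\Big\{s:\binom{s+1}{2}\leq b+1\Big\}.
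\]
\end{Def}

By Koszul homology, $\beta_{i,i+1}(R)$ is the dimension of the space of alternating multilinear maps $\gamma\colon V^{i-1}\to I_2$ satisfying
\begin{equation}\label{eq:koszul}
\gamma(u,u_2,\dots,u_{i-1})(u)=0\quad\text{for all }u,u_2,\dots,u_{i-1}\in V.
\end{equation}
For $i=1$ the condition is empty.

We use Castelnuovo's lemma in the following form \cite[Section 5]{Zak}: an irreducible non-degenerate variety of codimension $e$ lies on at most $\binom{e+1}{2}$ independent quadrics, with equality if and only if it has minimal degree. Varieties of minimal degree are the irreducible varieties of regularity two, and their linear strand has length $e$ \cite{EG}.

\subsection{Faces and upper bounds}
For a subspace $\Lambda\subseteq V$ of dimension $s$, define
\[
F(\Lambda)=L\cap S^2\Lambda,\qquad K(\Lambda)=\{q\in I_2: q|_\Lambda=0\}.
\]
Since $F(\Lambda)$ is the annihilator of $I_2|_\Lambda$, we have
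\begin{equation}\label{eq:index}
\dim F(\Lambda)-\dim K(\Lambda)=\binom{s+1}{2}-b.
\end{equation}
If $M\in\Sigma_X^*$ has range $\Lambda$, the smallest face containing $M$ is $F(\Lambda)\cap\Sigma_X^*$ \cite{RG}. Thus $M$ spans an extreme ray if and only if $\dim F(\Lambda)=1$. By \eqref{eq:index} this gives Pataki's bound $\rho\leq\pi$ \cite{Pataki}.

The next lemma is the analogue of the bound by the fill-in of a graph in \cite{HPR,Laurent}.

\begin{lemma}\label{lem:fill}
Let $Y\supseteq X$ be a real variety of minimal degree and codimension $e$, and let $m=\dim I_2/I(Y)_2$. Then $\lambda\geq e$, $\delta\leq m$, and $\rho\leq m+1$.
\end{lemma}

\begin{proof}
A solution of \eqref{eq:koszul} for $Y$ is also one for $X$. Hence $\lambda\geq e$ and $\delta\leq b-\binom{e+1}{2}=m$.

Let $M$ span an extreme ray of $\Sigma_X^*$ and have range $\Lambda$. Then $I(Y)_2^\perp\cap S^2\Lambda$ has dimension at most $m+1$. All extreme rays of $\Sigma_Y^*$ have rank one \cite[Corollary 2.8]{BSV}, so $M=\sum y_i^2$ with each $y_i^2$ in this space. The $y_i$ span $\Lambda$, so at least $\dim\Lambda$ of the $y_i^2$ are independent.
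\end{proof}

\subsection{Quadratic persistence}
We call a subspace $\Lambda$ \emph{transversal} if no nonzero $q\in I_2$ satisfies $q\Lambda=0$, that is, is singular along $\Lambda$. A matrix or a ray is transversal if its range is.

\begin{Def}
Let $k$ be the least number of general points of $\wh X$ whose span is transversal. This is the \emph{quadratic persistence} of \cite{BSSV}. Put $\mu=b-\binom{k+1}{2}$. An integer $s$ with $k\leq s\leq n+1$ is \emph{admissible} if
\[
F(\langle z_1,\dots,z_s\rangle)=\langle z_1^2,\dots,z_s^2\rangle\quad\text{for general }z_1,\dots,z_s\in\wh X.
\]
\end{Def}

The inequality $\lambda\leq k$ below is proved in \cite{BSSV}; we include a short argument.

\begin{lemma}\label{lem:qp}
We have $\lambda\leq k$ and $\mu\geq0$, and both $k$ and $k+1$ are admissible.
\end{lemma}

\begin{proof}
Let $\gamma\neq0$ satisfy \eqref{eq:koszul} with $i=\lambda$. Since $\wh X$ spans $V$, the quadric $q=\gamma(z_1,\dots,z_{\lambda-1})$ is nonzero for general $z_j\in\wh X$. Differentiating \eqref{eq:koszul} at $u=z_1$ in a direction $v$ gives
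\[
\gamma(v,z_2,\dots,z_{\lambda-1})(z_1)+2v^Tqz_1=0.
\]
The first term vanishes because $z_1\in\wh X$. So $qz_1=0$, and likewise $qz_j=0$ for all $j$. Hence $\lambda-1<k$.

Nonzero quadrics in $I_2$ have rank at least three, so $k\leq n-1$. Take general $z_1,\dots,z_{k+1}\in\wh X$ with span $\Lambda$, and let $t_1,\dots,t_{k+1}$ be the dual coordinates on $\Lambda$. For $i\neq j$, some nonzero $q\in I_2$ is singular at the $k-1$ points other than $z_i,z_j$. Choosing $z_i,z_j$ after $q$, we have $z_i^Tqz_j\neq0$, so $q|_\Lambda$ is a nonzero multiple of $t_it_j$. Thus $I_2|_\Lambda$ is spanned by all $t_it_j$ with $i\neq j$. This proves the remaining claims.
\end{proof}

\section{Deforming sums of point evaluations}\label{sec:deform}

Fix an admissible $s$. We regard $x=(x_1,\dots,x_s)\in V^s$ as a matrix with column span $\Lambda_x$, and consider
\[
\Phi_s\colon V^s\to I_2^*,\qquad \Phi_s(x)(q)=\tr(x^Tqx).
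\]
Then $\Phi_s(x)=0$ means $xx^T\in L$, and $\Phi_s$ is a submersion at $x$ exactly when $\Lambda_x$ is transversal. A general point of $\wh X^s$ is therefore a smooth point of $\Phi_s^{-1}(0)$. Let $\cZ_s$ be the unique irreducible component of $\Phi_s^{-1}(0)$ containing $\wh X^s$. It is invariant under conjugation and under permutation of the columns. It has a smooth real point, so its real points are Zariski dense.

For $x\in\cZ_s$ with independent columns and transversal span, put
\begin{align*}
F_x&=\{A\in\CC^{s\times s}: A=A^T,\ xAx^T\in L\}\cong F(\Lambda_x),\\
K_x&=\{qx: q\in K(\Lambda_x)\}\cong K(\Lambda_x),\\
C_x&=\{B\in\CC^{s\times s}: AB=BA\text{ for all }A\in F_x\}.
\end{align*}
The identity matrix $\one$ lies in $F_x$. Let $f_s$ be the dimension of $F_x$ for general $x$. If $f_s=1$, then $xx^T$ spans a transversal extreme ray of rank $s$ for general real $x\in\cZ_s$.

\begin{lemma}\label{lem:stable}
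For general $x\in\cZ_s$, we have $K_xA\subseteq K_x$ for every $A\in F_x$.
\end{lemma}

\begin{proof}
Near $x$ the spaces $F_x$ form a vector bundle, so $A$ extends to a local section. Fix $q\in K(\Lambda_x)$ and differentiate the identity $\tr(qxAx^T)=0$ along $v\in T_x\cZ_s$. Since $x^Tqx=0$, the derivative of $A$ does not contribute, and we get $\tr(v^TqxA)=0$. The space $T_x\cZ_s$ is the annihilator of $\{q'x:q'\in I_2\}$. Hence $qxA=q'x$ for some $q'\in I_2$. Finally, $x^Tq'x=x^TqxA=0$, so $q'\in K(\Lambda_x)$.
\end{proof}

The dimensions of these spaces may jump along $\wh X^s$, so we take limits in a way that respects the symmetry. Let $\cZ^\circ\subseteq\cZ_s$ be the set of points with independent columns and transversal span, with the singular locus of $\wh X^s$ removed. Blow up $\cZ^\circ\times\CC$ along $(\wh X^s\cap\cZ^\circ)\times\{0\}$. The result is smooth, its exceptional divisor $E$ is irreducible, and the symmetric group acts on it.

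The assignments $x\mapsto F_x,K_x,C_x$ give equivariant rational maps from this blow-up to Grassmannians. Such maps are defined outside codimension two. They therefore have values $F_e,K_e,C_e$ at a general point $e\in E$, which lies over a general point $z\in\wh X^s$. We write $x\to e$ when general points converge to $e$ in the blow-up. Closed conditions pass to the limit, which gives the following facts.
\begin{itemize}
\item We have $\one\in F_e\subseteq F_z$. By admissibility, $F_z$ is the space $\CC^s$ of diagonal matrices.
\item We have $K_e\subseteq K_z$ and $K_eF_e\subseteq K_e$.
\item The space $C_e$ is a unital algebra commuting with $F_e$.
\end{itemize}
Call a subspace of $\CC^s$ \emph{uniform} if all its Pl\"ucker coordinates are nonzero.

\begin{proposition}\label{prop:sym}
Suppose $f_s\geq2$, and let $x\in\cZ_s$ and $e\in E$ be general.
\begin{enumerate}
\item The space $F_e$ is uniform, and $F_x$ contains a matrix with $s$ distinct eigenvalues.
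\item The dimension of $C_x$ is $1$ or $s$.
\item If $s>k$, then $K_x=0$ and $f_s=\binom{s+1}{2}-b$.
\item If $s=k$, then $f_k\geq k-\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
The symmetric group permutes the Pl\"ucker coordinates of $F_e$ transitively up to sign. If one of them vanished identically on $E$, all would. So $F_e$ is uniform. As $f_s\geq2$, it contains a diagonal matrix $A_e$ with distinct entries. Nearby matrices have distinct eigenvalues, which proves (1).

The algebra $C_e$ commutes with $A_e$, so it is a unital subalgebra of $\CC^s$. It is therefore defined by equalities between coordinates. By symmetry, either all such equalities hold or none does. This proves (2).

The space $K_e$ is stable under right multiplication by polynomials in $A_e$. Hence $K_e=\bigoplus_{i=1}^sK_e^i$, where the elements of $K_e^i$ vanish outside the $i$-th column. By symmetry the summands have equal dimension. An element $qz\in K_e^i$ comes from a quadric $q\in I_2$ singular at $s-1$ general points. If $s>k$, this forces $q=0$, and (3) follows from \eqref{eq:index}. If $s=k$, then $\dim K_e=f_k+\mu$ by \eqref{eq:index}. This number is positive and divisible by $k$, which proves (4).
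\end{proof}

\begin{corollary}\label{cor:exist}
If $s$ is admissible and $k<s\leq\pi$, then $\Sigma_X^*$ has a transversal extreme ray of rank $s$.
\end{corollary}

\begin{proof}
Since $\binom{s+1}{2}-b\leq1$, Proposition~\ref{prop:sym}(3) rules out $f_s\geq2$.
\end{proof}

\section{Hankel spectrahedra detect varieties of minimal degree}

This section is devoted to the following dichotomy.

\begin{theorem}\label{thm:strand}
Let $X\subset\PP^n$ be irreducible, non-degenerate, and totally real, with $I_2\neq0$.
\begin{enumerate}
\item[(a)] If $\delta\leq\lambda-2$, then $X$ lies on a real variety $Y$ of minimal degree and codimension $\lambda$, we have $\dim I_2/I(Y)_2=\delta$, and $\rho=\delta+1$.
\item[(b)] If $\delta\geq\lambda-1$, then $\Sigma_X^*$ has a transversal extreme ray of rank $\min(k+1,\pi)$.
\end{enumerate}
In both cases, $\min(\delta,\lambda)+1\leq\rho\leq\min(\delta+1,\pi)$.
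\end{theorem}

The existence of $Y$ in (a) is in the spirit of Green's $K_{p,1}$ theorem \cite{Green}, with the number of quadrics playing the role of the codimension.

If $\mu\geq k$, then $\pi\geq k+1$ and Corollary~\ref{cor:exist} applies. \emph{For the next two lemmas, assume $\mu\leq k-1$}, take $s=k+1$, and put $f=f_{k+1}$. By \eqref{eq:index} we have $f\geq k+1-\mu\geq2$. Proposition~\ref{prop:sym}(3) then gives
\[
f=k+1-\mu,\qquad K(\Lambda_x)=0\quad\text{for general }x\in\cZ_{k+1}.
\]
The second equality says that $d\Phi_{k+1}$ maps the directions $xA$, with $A$ symmetric, onto $I_2^*$. So every direction in $V^{k+1}$ can be made tangent to $\cZ_{k+1}$ by adding some $xA$. Hence $x\mapsto\Lambda_x$ dominates $\Gr(k+1,V)$, and $\Lambda_x$ is a general subspace.

The next proof interprets the last linear syzygies as commuting endomorphisms, an idea familiar from the study of direct sum decompositions of forms; see \cite{BBKT}.

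\begin{lemma}\label{lem:comm}
We have $f_k\leq f-1$. If $f_k\geq2$ or $\lambda=k$, then $\dim C_x=k+1$ for general $x\in\cZ_{k+1}$.
\end{lemma}

\begin{proof}
Choose $A_e=\operatorname{diag}(a_1,\dots,a_k,0)\in F_e$ with distinct entries. As $x\to e$, choose $A\in F_x$ tending to $A_e$. After subtracting a small multiple of $\one$, we may assume that $A$ has rank $k$. Then $A=GG^T$ for a $(k+1)\times k$ matrix $G$ such that
\[
xG\longrightarrow(\sqrt{a_1}\,z_1,\dots,\sqrt{a_k}\,z_k).
\]
The limit lies on $\cZ_k$ and is a smooth point of $\Phi_k^{-1}(0)$. Since $\Phi_k(xG)=0$, we have $xG\in\cZ_k$ for $x$ close to $e$. By semicontinuity, the hyperplane $H=\Lambda_{xG}$ of $\Lambda_x$ satisfies $\dim F(H)\geq f_k$. As $xx^T\notin F(H)$, we obtain
\[
f_k\leq\dim F(H)\leq f-1.
\]

By Proposition~\ref{prop:sym}(2), it remains to find a non-scalar element of $C_x$. Suppose $f_k\geq2$. Then $f_k\geq f-1$ by Proposition~\ref{prop:sym}(4), so $F(\Lambda_x)=\CC\,xx^T\oplus F(H)$. A vector $h$ spanning $\ker A$ is thus an eigenvector of every matrix in $F_x$. These matrices are symmetric, so they commute with the non-scalar matrix $hh^T$.

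Suppose instead that $\lambda=k$, and let $\gamma\neq0$ satisfy \eqref{eq:koszul} with $i=k$. Its restriction to $\Lambda=\Lambda_x$ is nonzero, because $\Lambda$ is general and $K(\Lambda)=0$. Identify $\Lambda$ with $\CC^{k+1}$ by means of $x$, and $\bigwedge^{k-1}\Lambda^*$ with $\bigwedge^2\Lambda$. The restriction becomes a nonzero quadratic map $g\colon\Lambda\to\bigwedge^2\Lambda$ with components in $I_2|_\Lambda$, and \eqref{eq:koszul} becomes $u\wedge g(u)=0$. By exactness of the Koszul complex, $g(u)=u\wedge Bu$ for a matrix $B$, which is not scalar. Every $A\in F_x$ annihilates the components of $g$, which means $AB^T=BA$. Taking $A=\one$ shows that $B=B^T$. Hence $B\in C_x$.
\end{proof}

\begin{lemma}\label{lem:Y}
Suppose $f\geq3$ and $\dim C_x=k+1$ for general $x$. Then $X$ lies on a real variety of minimal degree and codimension $k$, and $\rho=\mu+1$.
\end{lemma}

\begin{proof}
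We first diagonalize $F_x$. Let $A\in F_x$ have distinct eigenvalues. Its centralizer $\CC[A]$ contains $C_x$, so the two are equal by dimension. Thus $A\in C_x$ and $F_x\subseteq\CC[A]$. Choose eigenvectors $g_i$ of $A$ with $g_i^Tg_i=1$, and put $y_i=xg_i$. Then
\begin{equation}\label{eq:diag}
F(\Lambda_x)=\Big\{\sum_{i=1}^{k+1}u_iy_i^2: u\in U\Big\}
\end{equation}
for a subspace $U\subseteq\CC^{k+1}$ of dimension $f$. As $x\to e$, we can arrange that $y_i\to z_i$ and $U\to F_e$. So a general $\Lambda\in\Gr(k+1,V)$ has a description \eqref{eq:diag} with $U$ uniform. The lines $\CC y_i$ are the eigenlines of the endomorphism $N'N^{-1}$ of $\Lambda$, for general $N,N'\in F(\Lambda)$. They are therefore determined by $\Lambda$ up to order, and locally they vary holomorphically.

Let $P(\Lambda)\subseteq I_2^*$ be the span of the evaluations at $y_1,\dots,y_{k+1}$. Their space of relations is $U$. Hence $\dim P(\Lambda)=k+1-f=\mu$, and any $k$ of the evaluations span $P(\Lambda)$. We claim that $P(\Lambda)$ is constant.

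Fix $j$ and let $H_j=\langle y_i:i\neq j\rangle$. The space $F(H_j)$ corresponds to $\{u\in U:u_j=0\}$. Since $f\geq3$, any three coordinates are independent on $U$. So general $N,N'\in F(H_j)$ have range $H_j$, and the endomorphism $N'N^{-1}$ of $H_j$ has distinct eigenvalues. Its eigenlines are the $\CC y_i$ with $i\neq j$. Now let $\Lambda'\supset H_j$ be close to $\Lambda$, with associated basis $y_i'$. Both $N$ and $N'$ belong to $F(\Lambda')$, so they are diagonal in this basis. Thus $k$ of the $y_i'$ span $H_j$ and are eigenvectors of $N'N^{-1}$. They span the same lines as the $y_i$ with $i\neq j$, and so $P(\Lambda')=P(\Lambda)$.

It follows that the differential of $\Lambda\mapsto P(\Lambda)$ vanishes on $\operatorname{Hom}(\Lambda/H_j,V/\Lambda)$ for each $j$. These subspaces span the tangent space of the Grassmannian, which proves the claim. The constant value $P$ is invariant under conjugation.

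Let $J=P^\perp\subseteq I_2$, a space of dimension $b-\mu=\binom{k+1}{2}$. Its zero set in $\PP^n$ contains $[y_1]$. The general $k$-plane $\PP(\Lambda)$ misses the components of this set of codimension greater than $k$. So $[y_1]$ lies on a component of codimension at most $k$. Letting $x\to e$, we see that the same holds for the general point $[z_1]$ of $X$. Hence $X$ lies on such a component $Y$, which is then non-degenerate. By Castelnuovo's lemma, $Y$ has codimension $k$ and minimal degree, and $I(Y)_2=J$. In particular, $Y$ is real.

Lemma~\ref{lem:fill} gives $\rho\leq\mu+1$. For general real $x$, the face $F(\Lambda_x)\cap\Sigma_X^*$ is nonzero, so it contains an extreme ray. Every nonzero element of the uniform space $U$ has at least $k+2-f=\mu+1$ nonzero coordinates. Hence $\rho\geq\mu+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strand}]
(a) We have $\binom{k+1}{2}\leq b<\binom{\lambda+2}{2}$. Together with Lemma~\ref{lem:qp}, this gives $k=\lambda$ and $\mu=\delta\leq k-2$. Then $f\geq3$, and Lemmas~\ref{lem:comm} and~\ref{lem:Y} apply.

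(b) If $\mu\geq k$, apply Corollary~\ref{cor:exist} with $s=k+1$. Otherwise $\pi=k$, and it suffices to show that $f_k=1$. If $f_k\geq2$, then Lemma~\ref{lem:comm} gives $f\geq3$ and $\dim C_x=k+1$. Lemmas~\ref{lem:Y}, \ref{lem:fill}, and~\ref{lem:qp} then give $\lambda=k$. So $\delta=\mu=k+1-f\leq\lambda-2$, a contradiction.

The final inequalities follow at once in case (a), by Pataki's bound. In case (b), we have $\pi=\lambda$ if $\delta=\lambda-1$, and $\pi\geq\lambda+1$ if $\delta\geq\lambda$. Since $k\geq\lambda$, the lower bound follows. Moreover, $b+1\leq\binom{\delta+2}{2}+\delta+1<\binom{\delta+3}{2}$, so $\rho\leq\pi\leq\delta+1$.
\end{proof}

\section{Extreme rays of bounded rank}

We now prove the main result. Recall that $c=\codim X$ when $X$ is set-theoretically cut out by quadrics.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^n$ be irreducible, non-degenerate, and totally real. Let $r\geq1$, and suppose that $c\geq\binom{r+2}{2}-1$. The following statements are equivalent.
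\begin{enumerate}
\item Every extreme ray of $\Sigma_X^*$ has rank at most $r$.
\item The Betti table of $X$ satisfies $\beta_{1,2}(R)\leq\binom{\lambda+1}{2}+r-1$.
\item There is an irreducible real variety $Y\supseteq X$ of regularity two with $\dim I_2/I(Y)_2\leq r-1$.
\end{enumerate}
\end{theorem}

To exclude case (b) of Theorem~\ref{thm:strand}, we raise the rank of a transversal extreme ray one step at a time and examine where this stops. Let $\tau$ be the largest $s$ such that a general $s$-dimensional subspace $\Lambda\subseteq V$ has $\dim F(\Lambda)\leq1$. Equivalently, the quotient of $R$ by $n+1-s$ general linear forms has dimension at most one in degree two. By semicontinuity, $\rho\leq\tau$.

\begin{proposition}\label{prop:grow}
If $\Sigma_X^*$ has a transversal extreme ray, then $c\leq\binom{\rho+2}{2}-2$ and $\tau\leq2\rho$.
\end{proposition}

\begin{proof}
Until the last paragraph, all vector spaces are real. Let $r\leq\rho$ be the largest rank of a transversal extreme ray. Then $r\leq n$, because $\dim L>1$. Let $\cM$ be the set of matrices spanning transversal extreme rays of rank $r$.

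Let $M\in\cM$ have range $\Lambda$. The tangent space at $M$ to the manifold of symmetric matrices of rank $r$ is the span $\Lambda\cdot V$ of the matrices $uv^T+vu^T$ with $u\in\Lambda$. Transversality says that $L+\Lambda\cdot V=S^2V$. Both transversality and extremality persist for nearby matrices of rank $r$ in $L$. So $\cM$ is a manifold, with $T_M\cM=L\cap(\Lambda\cdot V)$.

Take $y\notin\Lambda$ and put $\Lambda'=\Lambda+\RR y$. We claim that $\dim F(\Lambda')\geq2$. Write $M=xx^T$ with $x\in V^r$. Since $\Phi_r$ is a submersion at $x$, there are $x_\varepsilon\to x$ with $x_\varepsilon x_\varepsilon^T+\varepsilon y^2\in L$ for small $\varepsilon>0$. These matrices are positive semidefinite, transversal, and of rank $r+1$, so they are not extreme. Their ranges tend to $\Lambda'$, and the claim follows by semicontinuity.

The pairs $(M,\Lambda')$ form a projective bundle over $\cM$. Let $\Omega$ be the nonempty open subset on which the map $(M,\Lambda')\mapsto\Lambda'$ has maximal rank. For a pair in $\Omega$, choose
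\[
N=ay^2+yu^T+uy^T+B\in F(\Lambda')\setminus\RR M,\qquad u\in\Lambda,\quad B\in S^2\Lambda.
\]
We show that $N$ can be chosen with $a\neq0$. If $a=0$, then $N\in T_M\cM$. Since $N\in S^2\Lambda'$, the vector $(N,0)$ is tangent to $\Omega$ and maps to zero in the Grassmannian. By the constant rank theorem, there is a curve $M_t\in\cM\cap F(\Lambda')$ through $M$ with velocity $N$. For small $t\neq0$ we have $M_t\notin\RR M=F(\Lambda)$. As $M_t$ is positive semidefinite, its coefficient of $y^2$ is positive, and we replace $N$ by $M_t$.

After scaling, $N=(y+u)^2+B'$ with $B'\in S^2\Lambda$. Therefore every quadric in $K(\Lambda)$ vanishes at $y+u$. Keeping $M$ fixed and varying $\Lambda'$ within $\Omega$, we find that the projection of the zero set of $K(\Lambda)$ to $V/\Lambda$ contains an open set.

The complex affine zero set $Z$ of $K(\Lambda)$ thus has codimension at most $r$. Since $\dim I_2/K(\Lambda)=\binom{r+1}{2}-1$, we get
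\[
c\leq r+\binom{r+1}{2}-1=\binom{r+2}{2}-2.
\]
A subspace $W$ of dimension at least $2r+1$ meets $Z$ in a cone of dimension at least $r+1$. By Noether normalization, this cone imposes at least $\binom{r+2}{2}$ conditions on quadrics. Hence $\dim F(W)\geq\binom{r+2}{2}-\binom{r+1}{2}+1>1$, and $\tau\leq2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). By Proposition~\ref{prop:grow} and the hypothesis on $c$, there is no transversal extreme ray. So we are in case (a) of Theorem~\ref{thm:strand}, which gives $Y$ with $\dim I_2/I(Y)_2=\rho-1\leq r-1$. This is (3). Lemma~\ref{lem:fill} shows that (3) implies (2). The inequality $\rho\leq\delta+1$ shows that (2) implies (1).
\end{proof}

\begin{corollary}\label{cor:two}
In any codimension, $\min(\delta+1,\lceil\tau/2\rceil)\leq\rho\leq\min(\delta+1,\tau)$.
\end{corollary}

\begin{proof}
We have already seen the upper bound. In case (a) of Theorem~\ref{thm:strand} we have $\rho=\delta+1$, and in case (b) Proposition~\ref{prop:grow} applies.
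\end{proof}

\begin{remark}\label{rem:sharp}
The bound on $c$ in Theorem~\ref{thm:main} is optimal for every $r\geq2$. Let $X$ be a smooth, totally real complete intersection of $\binom{r+2}{2}-2$ quadrics, of positive dimension. Then $\pi=r$, so (1) holds. However, $\lambda=1$ and $\delta=\binom{r+2}{2}-3\geq r$, so (2) and (3) fail.

Irreducibility is also needed. Let $X$ be the union of $m$ quadrilaterals of real lines spanning independent copies of $\PP^3$. Then $\Sigma_X^*$ is the direct sum of their Hankel spectrahedra, so $\rho=2$, while $c=4m-2$. If $Y\supseteq X$ is any real reduced scheme of regularity two, then $\Sigma_Y^*$ must strictly enlarge each of the $m$ summands within its own $\PP^3$. Hence $\dim I_2/I(Y)_2\geq m$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Extreme rays of rank at most two}
For $r=2$ we can also settle the codimensions excluded from Theorem~\ref{thm:main}.

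\begin{corollary}
Suppose that $X$ is set-theoretically cut out by quadrics. Then $\rho\leq2$ if and only if $b\leq4$ or $\dim I_2/I(Y)_2\leq1$ for some real variety $Y\supseteq X$ of minimal degree.
\end{corollary}

\begin{proof}
Sufficiency follows from $\rho\leq\pi$ and Lemma~\ref{lem:fill}. Suppose $\rho\leq2$. Case (a) of Theorem~\ref{thm:strand} provides $Y$. In case (b), either $\pi\leq2$, which means $b\leq4$, or $k=1$. If $k=1$, the differentials of a basis of $I_2$ are independent at a general point of $X$. So $b\leq\codim X=c$, and $c\leq4$ by Proposition~\ref{prop:grow}.
\end{proof}

\subsection{Exact values of the largest rank}
An integer $s\geq k$ is admissible precisely when the linear forms through $s$ general points of $X$ generate all elements of $R_2$ vanishing at these points. For $s=\pi$, this interpolation property makes the upper bound of Theorem~\ref{thm:strand} an equality.

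\begin{theorem}\label{thm:exact}
If $\pi$ is admissible, then $\rho=\min(\delta+1,\pi)$.
\end{theorem}

\begin{proof}
If $\pi>k$, then $\rho=\pi$ by Corollary~\ref{cor:exist}. Otherwise $\pi=k$, and Theorem~\ref{thm:strand} gives $\rho=\delta+1$ or $\rho=\pi$. In every case $\rho\leq\min(\delta+1,\pi)$.
\end{proof}

\begin{corollary}\label{cor:acm}
Let $X$ be arithmetically Cohen--Macaulay of codimension $e$ and degree $e+1+g$, where $2\leq g\leq e$. Then $\rho=e-g+1$ if $\lambda=e-1$, and $\rho=e-1$ otherwise.
\end{corollary}

\begin{proof}
A general $e$-plane $\PP(W)$ meets $X$ in $e+1+g\leq2e+1$ points $z_i$ in linearly general position. These impose independent conditions on quadrics. By the Cohen--Macaulay property, $I_2$ restricts isomorphically onto the quadrics of $W$ through them. So $F(W)$ has basis $\{z_i^2\}$, and $b=\binom{e+1}{2}-g$. It follows that $\pi=e-1$.

Let $\Lambda\subset W$ be the hyperplane spanned by $z_1,\dots,z_e$, with equation $h$. A matrix $\sum a_iz_i^2$ lies in $S^2\Lambda$ if and only if $\sum_{i>e}a_ih(z_i)z_i=0$. The $g+1$ points in this sum are independent and $h$ vanishes at none of them. So $a_i=0$ for $i>e$. By semicontinuity $e$ is admissible, and hence so is $\pi$.

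Finally, $\lambda\leq k\leq\pi=e-1$. We have $\delta=e-g$ if $\lambda=e-1$, and $\delta\geq2e-1-g\geq e-1$ otherwise. Now apply Theorem~\ref{thm:exact}.
\end{proof}

Corollary~\ref{cor:acm} covers every smooth totally real curve of genus $g\geq2$ embedded by a complete series of degree $d\geq2g+1$, with $e=d-g-1$.

\subsection{The Hankel index}
Our construction also complements the lower bound of \cite{BSV} with an upper bound. Unlike the upper bound in \cite[Theorem 4.1]{BSV}, it does not ask for a multisecant plane meeting $X$ in real points.

\begin{corollary}
If $\eta(X)$ is finite, then $\eta(X)\leq\min(k,\delta)+1$. If $\delta\geq1$ and $X$ has property $N_{2,\delta}$, then the ranks of the extreme rays of $\Sigma_X^*$ are exactly $1$ and $\delta+1$.
\end{corollary}

\begin{proof}
Suppose $\eta(X)$ is finite. Then $\eta(X)\leq\rho\leq\delta+1$ and $\pi\geq2$. In case (a) of Theorem~\ref{thm:strand} we have $\delta<k$. In case (b) there is an extreme ray of rank between $2$ and $k+1$. This proves the first claim.

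If $\delta\geq1$, then $\rho\geq2$ by Theorem~\ref{thm:strand}. Property $N_{2,\delta}$ gives $\eta(X)\geq\delta+1$ by \cite[Corollary 2.7]{BSV}. Hence $\eta(X)=\rho=\delta+1$.
\end{proof}

For example, a totally real, linearly normal hyperelliptic curve of genus $g\geq2$ and degree $d\geq2g+2$ lies on a surface scroll, so $\delta=d-2g-1$. It has property $N_{2,\delta}$ by Green's theorem \cite{Green}. Therefore every extreme ray that is not a point evaluation has rank exactly $d-2g$.

\end{document}
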